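\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Tw}{\mathrm{Tw}}

\begin{document}

\title{Multiscale differentials and wonderful models via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devkota, Robotis and Zahariuc identified the space $\cB_n$ of genus $0$ multiscale differentials of type $(0,\ldots,0,-2)$ with the wonderful variety of the braid arrangement, by matching two towers of blowups of $\Mbar_{0,n+1}$. We give a short proof that writes down the isomorphism instead. Near any point of $\cB_n$, each period is a unit times a monomial in the rescaling parameters. This one formula shows both that the period map extends to $\cB_n$ and that the extension is injective.
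\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\geq 2$. A configuration of distinct points $x_1,\ldots,x_n\in\bC$, taken up to translation and scaling, can be viewed in two ways. It is a point in the complement of the projectivized braid arrangement. It is also a marked curve $(\bP^1;x_1,\ldots,x_n,\infty)$ carrying the differential $dz$, defined up to a scalar. The two views are linked by the periods
\[
    \Pi_{ij}=\int_{x_i}^{x_j}dz=x_j-x_i,
\]
which are the equations of the hyperplanes in the arrangement.

Each view suggests a compactification of the space $M_{0,n+1}$ of such configurations. The first leads to the maximal wonderful model $Y_n$ of De Concini and Procesi \cite{DP}, also called the wonderful variety of the graphic matroid $M(K_n)$ \cite[Rem.~2.13]{BHMPW}. The second leads to the moduli space of multiscale differentials
\[
    \cB_n=\bP\Xi\Mbar_{0,n+1}(0,\ldots,0,-2)
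\]
of Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}.

\subsection{The space \texorpdfstring{$\cB_n$}{Bn} and its period map}
We give a new proof of the main theorem of Devkota, Robotis and Zahariuc \cite[Thm.~1.1]{DRZ}.

\begin{thm}[Theorem \ref{T:main}]\label{T:intro}
The identity of $M_{0,n+1}$ extends to an isomorphism $\cB_n\cong Y_n$.
\end{thm}

The isomorphism is $S_n$-equivariant, because it is so on a dense open set. It matches the boundary divisors, and so it gives the presentation of $\mathrm{CH}^*(\cB_n)$ found in \cite{DRZ} -- see Corollary \ref{C:chow}.

The idea is as follows. Let $f_{ij}$ be the coordinate on a smooth marked rational curve that sends $p_i,p_j,p_\infty$ to $0,1,\infty$. A differential $\omega$ with divisor $-2p_\infty$ satisfies
\[
    \omega=\Pi_{ij}\,df_{ij}.
\]
A period is thus a quotient of two differentials, and can be computed at any one point of the curve. When the curve degenerates, we compute it on the component that $f_{ij}$ does not contract. The definition of a family of multiscale differentials then shows that $\Pi_{ij}$ is a unit times the scale of that component. These scales are totally ordered by divisibility, so we get a map $\cB_n\to Y_n$. The ratios of periods recover the curve, the levels and the differentials, so the map is injective. Since $Y_n$ is smooth, it is an isomorphism.

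\subsection{Relation to earlier work}
The proof in \cite[\S3]{DRZ} presents both spaces as the same iterated blowup of $\Mbar_{0,n+1}$. For $Y_n$ it uses Kapranov's construction of $\Mbar_{0,n+1}$ \cite{Kap}, Li's theorem on reordering blowups \cite{Li}, and a lemma that follows the polydiagonals through those blowups. For $\cB_n$ it uses Devkota's factorization of $\cB_n\to\Mbar_{0,n+1}$ into blowups with smooth centers \cite[\S5]{Dev}. We use none of these results. Nor do we use the general blowup descriptions of multiscale spaces in \cite{BCGGM,CGHMS}, or the projectivity of $\cB_n$, which comes out as a consequence. Apart from textbook complex geometry, we need only the constructions of the two spaces, recalled in \S\ref{S:wonderful} and \S\ref{SS:recall}, and the operation of forgetting marked points on a stable curve.

Several of the ideas have precedents. Halpern-Leistner and Robotis \cite{HLR} use the $\Pi_{ij}$ and their ratios as coordinates on their space $\mathcal{A}_n$ of multiscale lines, which Robotis \cite{Rob} identified with an augmented wonderful variety. This is the work closest in spirit to ours. The same ratios appear in \cite[\S4]{DRZ}, where Theorem \ref{T:intro} is applied to describe $\cB_n$ as a quotient of $\mathcal{A}_n$; we do not revisit those applications. The behavior of periods near the boundary is studied in all genera in \cite{BCGGM,Ben}, and Lemma \ref{L:period} is an elementary instance of it. Ordering scales by divisibility is the idea behind the orderly blowup of \cite{BCGGM}. Recovering a stable rational curve from cross-ratios goes back at least to \cite{GHP}, and level trees already index the strata of Ulyanov's polydiagonal compactification \cite{Uly}.

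\section{The wonderful model}\label{S:wonderful}

We mostly keep the notation of \cite{DRZ}. Write $L_n$ for the set of partitions of $[n]=\{1,\ldots,n\}$, and $i\sim_\sigma j$ when $i$ and $j$ share a block of $\sigma$. The one-block partition is $\bot$, and the partition into singletons is $\top$. Put $V=\bC^n/\bC(1,\ldots,1)$, regard $\Pi_{ij}=x_j-x_i$ as a linear form on $V$, and set
\[
    V_\sigma=\{x\in V:\Pi_{ij}(x)=0\text{ whenever }i\sim_\sigma j\}.
\]
Then $M_{0,n+1}\subseteq\bP(V)$ is the locus where $\Pi_{ij}\ne0$ for all $i\neq j$. For $\sigma\neq\top$, the forms $\Pi_{ij}$ with $i<j$ and $i\sim_\sigma j$ embed $\bP(V/V_\sigma)$ linearly in a projective space. In these coordinates the projection from $\bP(V_\sigma)$ is
\[
    \pi_\sigma:M_{0,n+1}\to\bP(V/V_\sigma),\qquad \pi_\sigma=[\Pi_{ij}]_{i<j,\ i\sim_\sigma j}.
\]
As in \cite{DP} and \cite[\S2]{DRZ}, the variety $Y_n$ is the closure of the image of
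\[
    (\pi_\sigma)_\sigma: M_{0,n+1}\hookrightarrow\prod_{\sigma\in L_n\setminus\{\top\}}\bP(V/V_\sigma).
\]
The factor indexed by $\bot$ is $\bP(V)$ itself. We also write $\pi_\sigma$ for the projection of $Y_n$ to the factor indexed by $\sigma$.

By \cite{DP}, the variety $Y_n$ is smooth of dimension $n-2$. It is obtained from $\bP(V)$ by blowing up the strict transforms of the proper subspaces $\bP(V_\sigma)$ in order of increasing dimension, which is the definition of the wonderful variety in \cite[Rem.~2.13]{BHMPW}. Of these facts, only smoothness enters the proof of the theorem.

\begin{lem}\label{L:ratio}
For $i,j,k,m\in[n]$ with $i\neq j$, the function $\Pi_{km}/\Pi_{ij}$ on $M_{0,n+1}$ extends to a morphism $r^{km}_{ij}:Y_n\to\bP^1$.
\end{lem}

\begin{proof}
If the two forms are linearly dependent, the ratio is constant. Otherwise their common kernel is $V_\sigma$, where $\sigma$ is generated by $i\sim j$ and $k\sim m$, and the ratio is a coordinate on the factor $\bP(V/V_\sigma)\cong\bP^1$.
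\end{proof}

\section{Periods of multiscale differentials}

This section is devoted to the following statement.

\begin{thm}\label{T:main}
The identity of $M_{0,n+1}$ extends to an isomorphism $\Phi:\cB_n\to Y_n$.
\end{thm}

After recalling what $\cB_n$ is, we construct $\Phi$ in \S\ref{SS:extend} and show that it is injective in \S\ref{SS:inject}. We work in the analytic category until the last step.

\subsection{Points and families of \texorpdfstring{$\cB_n$}{Bn}}\label{SS:recall}
By \cite[Thms.~1.2 and 1.3]{BCGGM}, $\cB_n$ is a smooth proper Deligne--Mumford stack in which $M_{0,n+1}$ is open and dense. We need three parts of its construction. Each is the specialization of a statement valid for every genus and type. We number the levels $0,1,\ldots,N$ from the top down, which reverses the sign used in \cite{BCGGM}. A \emph{special point} is a node or a marked point.

\begin{enumerate}
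\item[(M1)] \emph{Points} \cite[Def.~1.1]{BCGGM}. A point of $\cB_n$ is represented by a stable genus $0$ curve $(C;p_1,\ldots,p_n,p_\infty)$, a level function $\ell$ from the vertices of its dual tree $\Gamma$ onto $\{0,\ldots,N\}$, a nonzero meromorphic differential $\omega_v$ on each component $C_v$, and prong-matchings. The differentials have order $0$ at $p_1,\ldots,p_n$ and at all non-special points, and order $-2$ at $p_\infty$. They satisfy residue conditions that we will not need. On the two branches of a node $e$ their orders are $\kappa_e-1$ and $-\kappa_e-1$, for some $\kappa_e\geq0$. If $\kappa_e>0$, then $\ell$ is strictly larger on the second branch, and there are $\kappa_e$ choices of prong-matching at $e$. These data are taken up to rescaling the differentials by one scalar per level, with an accompanying rotation of the prong-matchings.
\vspace{2mm}

\item[(M2)] \emph{Isotropy} (\cite{BCGGM}; see also \cite[\S2]{CCM}). The isotropy group of a point is an extension of a group of automorphisms of the marked curve by $\Tw_\Gamma/\Tw_\Gamma^s$. Here $\Tw_\Gamma$ consists of the $(d_1,\ldots,d_N)\in\bZ^N$ such that $\kappa_e$ divides $d_{a+1}+\cdots+d_{a'}$ for every edge $e$ joining levels $a<a'$. The subgroup $\Tw^s_\Gamma$ is generated by the elements of $\Tw_\Gamma$ with only one nonzero entry.
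\vspace{2mm}

\item[(M3)] \emph{Families} (\cite{BCGGM}; see also \cite[\S3]{CGHMS} and \cite[\S2]{Ben}). A small chart $U$ around a point $b$ carries a family of stable marked curves $\cC\to U$, a relative meromorphic differential $\omega$, and holomorphic \emph{rescaling parameters} $t_1,\ldots,t_N$ vanishing at $b$. Over each point of $U^\circ=U\cap M_{0,n+1}$, the fiber of $(\cC,\omega)$ represents that point. The fiber of $\cC$ over $b$ is the curve $C$ of $b$. In a neighborhood in $\cC$ of each non-special point of $C_v$,
\[
    \omega=t_1\cdots t_{\ell(v)}\,\widetilde\omega_v
\]
for a holomorphic relative differential $\widetilde\omega_v$. The restrictions of the $\widetilde\omega_v$ to $C$ are differentials $\omega_v$ representing $b$.
\end{enumerate}

The equation in (M3) is part of the definition of a family of multiscale differentials.

Root $\Gamma$ at the component containing $p_\infty$. Let $q_v\in C_v$ be the node leading toward the root, or $p_\infty$ if $v$ is the root. The next lemma is known -- cf.\ \cite[\S4]{Dev} -- and we include its short proof.

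\begin{lem}\label{L:points}
At every point of $\cB_n$, each $\omega_v$ has divisor $-2q_v$, and $\ell$ increases strictly away from the root. The point is determined by the marked curve, the function $\ell$, and the $\omega_v$ up to one scalar per level. Its isotropy group is trivial. In particular, $\cB_n$ is a compact complex manifold of dimension $n-2$.
\end{lem}

\begin{proof}
We argue by induction from the leaves. Suppose that $\omega_w$ has divisor $-2q_w$ for each child $w$ of $v$. The two orders at a node sum to $-2$, so $\omega_v$ has order $0$ everywhere except at $q_v$. As its divisor has degree $-2$, that divisor is $-2q_v$. Hence every $\kappa_e$ equals $1$, and $\ell$ increases from parent to child. It follows that prong-matchings are unique and that $\Tw_\Gamma=\Tw^s_\Gamma=\bZ^N$. Finally, a stable marked curve of genus $0$ has no nontrivial automorphisms.
\end{proof}

\subsection{The period map as a holomorphic map on \texorpdfstring{$\cB_n$}{Bn}}\label{SS:extend}
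Fix $b\in\cB_n$ and a family as in (M3). Integrating $\omega$ from $p_i$ to $p_j$ makes $\Pi_{ij}$ a function on $U^\circ$.

Let $S_v\subseteq[n]$ be the set of $k$ such that $p_k$ lies on $C_v$ or on one of its descendants. For $i\ne j$, let $i\wedge j$ be the vertex $v$ farthest from the root with $i,j\in S_v$. Every vertex is of this form, because by stability $C_v$ has at least two special points besides $q_v$. Forgetting all marked points but $p_i,p_j,p_\infty$ and stabilizing \cite{Knu} gives a holomorphic map
\[
    f_{ij}:\cC\to\bP^1,\qquad (p_i,p_j,p_\infty)\mapsto(0,1,\infty).
\]
It is an isomorphism on each smooth fiber. On $C$, it restricts to an isomorphism $C_{i\wedge j}\to\bP^1$ sending $q_{i\wedge j}$ to $\infty$, and it is constant on every other component.

\begin{lem}\label{L:period}
After shrinking $U$, there are nowhere vanishing holomorphic functions $u_{ij}$ on $U$, for $i\neq j$, such that
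\[
    \Pi_{ij}=t_1\cdots t_{\ell(i\wedge j)}\,u_{ij}\ \text{ on }U^\circ
    \qquad\text{and}\qquad
    \omega_{i\wedge j}=u_{ij}(b)\,df_{ij}\ \text{ on }C_{i\wedge j}.
\]
\end{lem}

\begin{proof}
Put $v=i\wedge j$, and choose a local section $s$ of $\cC\to U$ through a non-special point of $C_v$. Neither of the relative differentials $\widetilde\omega_v$ and $df_{ij}$ has a zero or pole at $s(b)$. So
\[
    u_{ij}=\frac{\widetilde\omega_v}{df_{ij}}\circ s
\]
is holomorphic and nonzero near $b$. A smooth fiber has a coordinate $z$ with $\omega=dz$, and there $f_{ij}=(z-z(p_i))/\Pi_{ij}$. Hence $\omega/df_{ij}=\Pi_{ij}$ over $U^\circ$. Evaluating this along $s$ and using (M3) gives the first formula. On $C_v$, both $\omega_v$ and $df_{ij}$ have divisor $-2q_v$. Their quotient is therefore constant, equal to its value $u_{ij}(b)$ at $s(b)$.
\end{proof}

\begin{prop}\label{P:extend}
The identity of $M_{0,n+1}$ extends to a holomorphic map $\Phi:\cB_n\to Y_n$.
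\end{prop}

\begin{proof}
Given $\sigma\ne\top$, let $a$ be the least value of $\ell(i\wedge j)$ over the pairs $i<j$ with $i\sim_\sigma j$. Cancelling the common factor $t_1\cdots t_a$ in Lemma \ref{L:period} gives, on $U^\circ$,
\begin{equation}\label{E:formula}
    \pi_\sigma=\big[\,t_{a+1}\cdots t_{\ell(i\wedge j)}\,u_{ij}\,\big]_{i<j,\ i\sim_\sigma j}.
\end{equation}
All entries are holomorphic on $U$ and at least one vanishes nowhere, so $\pi_\sigma$ extends to $U$. Since $M_{0,n+1}$ is dense in $\cB_n$, these local extensions glue, and together they take values in $Y_n$.
\end{proof}

\subsection{The period map as an isomorphism}\label{SS:inject}

\begin{prop}\label{P:inject}
The map $\Phi$ is injective.
\end{prop}

\begin{proof}
We recover $b$ from the values at $y=\Phi(b)$ of the ratios in Lemma \ref{L:ratio}. By Lemma \ref{L:points}, there are three things to recover.

\emph{The marked curve.} On $U^\circ$ we have $f_{ij}(p_k)=\Pi_{ik}/\Pi_{ij}$. By continuity, $f_{ij}(p_k)=r^{ik}_{ij}(y)$ on $C$. So $y$ determines the sets
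\[
    S_{i\wedge j}=\{k\in[n]:f_{ij}(p_k)\neq\infty\}.
\]
By stability, distinct vertices have distinct sets $S_v$, and $w$ is a descendant of $v$ exactly when $S_w\subsetneq S_v$. The point $p_k$ lies on the component with the smallest set containing $k$. Thus $y$ determines the marked tree. Now use $f_{ij}$ as a coordinate on $C_v$, where $v=i\wedge j$. The point $q_v$ is at $\infty$, a marked point $p_k\in C_v$ is at $f_{ij}(p_k)$, and the node leading to a child $w$ is at $f_{ij}(p_k)$ for any $k\in S_w$. Thus $y$ determines the marked curve.

\emph{The levels.} All the $t_a$ vanish at $b$. For $i\ne j$ and $k\ne m$, Lemma \ref{L:period} and continuity therefore give
\begin{equation}\label{E:ratio}
    r^{km}_{ij}(y)=
    \begin{cases}
        0&\text{if }\ell(k\wedge m)>\ell(i\wedge j),\\
        u_{km}(b)/u_{ij}(b)\in\bC^*&\text{if }\ell(k\wedge m)=\ell(i\wedge j),\\
        \infty&\text{if }\ell(k\wedge m)<\ell(i\wedge j).
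    \end{cases}
\end{equation}
So $y$ determines how the levels of any two vertices compare, and hence it determines $\ell$.

\emph{The differentials.} By Lemma \ref{L:period}, $\omega_{i\wedge j}=u_{ij}(b)\,df_{ij}$, and $df_{ij}$ depends only on the marked curve. By \eqref{E:ratio}, $y$ determines the constants $u_{ij}(b)$ belonging to any one level up to a common scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
An injective holomorphic map between complex manifolds of the same dimension is an open embedding \cite[Ch.~0, \S2]{GH}. Since $\cB_n$ is compact and $Y_n$ is connected, $\Phi$ is biholomorphic. Its graph is the closure of the diagonal copy of $M_{0,n+1}$ in $\cB_n\times Y_n$, and is therefore algebraic. The two projections from the graph are algebraic, \'etale and bijective, so $\Phi$ is an algebraic isomorphism.
\end{proof}

\begin{ex}[$n=4$]
Let $\epsilon\to0$ in the configuration $(0,\epsilon\alpha,1,1+\epsilon\beta)$, where $\alpha,\beta\in\bC^*$. The limit curve does not depend on $\alpha$ and $\beta$. Its root has two children, one carrying $p_1,p_2$ and the other $p_3,p_4$. Both have level $1$, and their differentials are $\alpha\,df_{12}$ and $\beta\,df_{34}$. So $\cB_4$ remembers $\beta/\alpha$, which is the value of $r^{34}_{12}$. By \eqref{E:ratio}, the remaining values $0$ and $\infty$ correspond to the two ways of putting the children on different levels.
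\end{ex}

We finish by matching the boundary divisors. The irreducible components of $Y_n\setminus M_{0,n+1}$ are divisors $E_\sigma$, one for each $\sigma\in L_n\setminus\{\bot,\top\}$, and $\pi_\bot(E_\sigma)=\bP(V_\sigma)$ \cite{DP}. The same partitions index the trees with two levels: the blocks of $\sigma$ with at least two elements are the sets $S_v$ of the vertices of level $1$. Let $D_\sigma\subset\cB_n$ be the closure of the locus of points with this level tree. It has pure codimension $1$, since the codimension of a stratum is $N$ plus the number of nodes with $\kappa_e=0$ \cite[\S1]{BCGGM}.

\begin{cor}[cf.\ {\cite[\S3]{DRZ}}]\label{C:chow}
We have $\Phi(D_\sigma)=E_\sigma$ for all $\sigma\in L_n\setminus\{\bot,\top\}$. Consequently, $\mathrm{CH}^*(\cB_n)$ is the Chow ring of the matroid $M(K_n)$. That is, it is the commutative ring generated by the classes $[D_\sigma]$, subject to the relations
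\begin{enumerate}
\item $\sum_{\sigma:\,i\sim_\sigma j}[D_\sigma]=\sum_{\sigma:\,k\sim_\sigma m}[D_\sigma]$ for $i\neq j$ and $k\neq m$; and
\vspace{2mm}
\item $[D_\sigma]\cdot[D_{\sigma'}]=0$ when neither of $\sigma$ and $\sigma'$ refines the other.
\end{enumerate}
\end{cor}

\begin{proof}
Each irreducible component of $\Phi(D_\sigma)$ is a divisor in the boundary of $Y_n$, hence equals some $E_\tau$. Let $y$ be a general point of this component. Since $\pi_\bot(E_\tau)=\bP(V_\tau)$, the $(i,j)$ coordinate of $\pi_\bot(y)$ vanishes exactly when $i\sim_\tau j$. By \eqref{E:formula} applied to $\bot$, it vanishes exactly when $\ell(i\wedge j)=1$, that is, when $i\sim_\sigma j$. Therefore $\tau=\sigma$. The presentation is now the known presentation of $\mathrm{CH}^*(Y_n)$ by the classes $[E_\sigma]$ -- see \cite[Cor.~2]{FY} and \cite[Rem.~2.13]{BHMPW}.
\end{proof}

\end{document}
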